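\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Gc}{\mathcal G}
\newcommand{\mf}{\mathfrak m}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Negative Neumann--Poincar\'e eigenvalues]{Negative eigenvalues of the Neumann--Poincar\'e operator in dimension 3: the finiteness criterion and an Efimov effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the finiteness problem for the negative spectrum of the Neumann--Poincar\'e operator on the smooth boundary $\G$ of a bounded domain $\Om\subset\R^3$. There are finitely many negative eigenvalues if and only if $\Om$ is convex and $\G$ has no planar point, that is, no point at which both principal curvatures vanish. Thus one principal curvature may vanish on a large set without any effect, whereas a single planar point on a strictly convex analytic surface creates infinitely many negative eigenvalues. When the Gaussian curvature vanishes only at nondegenerate planar points, we show that these eigenvalues accumulate as in the Efimov effect: their counting function is asymptotic to $c\log(1/\lambda)$, with $c$ determined by the leading Taylor polynomials of $\G$ at those points. We also prove that finiteness forces convexity for all $C^1$ domains, and that it can fail for uniformly convex $C^{1,1}$ domains.
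\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction}
Let $\Om\subset\R^3$ be a bounded domain (a connected open set) with boundary $\G$ and outer unit normal $\mathbf n$. Its Neumann--Poincar\'e (NP) operator is
\[
\Kc g(X)=\frac1{4\pi}\int_\G\frac{\langle Y-X,\mathbf n(Y)\rangle}{|X-Y|^3}\,g(Y)\,dS_Y ,\qquad X\in\G .
\]
The eigenvalues of $\Kc$ describe how the energy of a field with charges on $\G$ is shared between the two sides of $\G$, see \cite{KPS}. An eigenvalue is negative when more than half of the energy lies inside the body.

The ball has no negative eigenvalues, and it is an old problem to understand which shapes have them, and how many. Ahner \cite{Ah} found one for an oblate spheroid. Ji and Kang \cite{JK} related their existence to concavity, and Ando, Ji, Kang, Kawagoe and Miyanishi \cite{Tori} showed that tori have infinitely many. The general theory is due to Miyanishi and Rozenblum \cite{MR}, who proved separate Weyl laws for the positive and the negative eigenvalues of a smooth surface. They showed that a non-convex body has infinitely many negative eigenvalues, and that a convex body with everywhere positive Gaussian curvature has finitely many.

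This leaves open the convex surfaces whose Gaussian curvature vanishes somewhere. For them the principal symbol of $\Kc$ is nonnegative but not elliptic, and the Weyl coefficient of the negative spectrum is zero. The subprincipal symbol gives no information either: it vanishes after symmetrization, as shown by Ji, Kawagoe and Miyanishi \cite{JKM}. The closest earlier work is the recent paper of Goffeng, Helsing and Sundqvist \cite{GHS}. They prove that a convex body whose boundary contains an open piece of a plane has infinitely many negative eigenvalues. They also give lower bounds for thin bodies and a sufficient condition for the absence of negative spectrum.

In this paper the finiteness question is decided for every smooth domain. We also find a mechanism for the accumulation of NP eigenvalues which Weyl's law does not see, and we compute its rate.

\subsection{Main results}
Let $\lambda_1^-\le\lambda_2^-\le\dots<0$ be the negative eigenvalues of $\Kc$, with multiplicities. We denote their number by $N_-(\G)$ and put $n_-(\lambda)=\#\{j:\lambda_j^-<-\lambda\}$. The principal curvatures $\kappa_1\ge\kappa_2$ are taken positive on the sphere; this is opposite to the convention of \cite{MR}. A point of $\G$ is \emph{planar} if $\kappa_1=\kappa_2=0$ there.

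\begin{theorem}\label{T1}
Let $\Om\subset\R^3$ be a bounded domain with $C^\infty$ boundary. Then $N_-(\G)<\infty$ if and only if $\Om$ is convex and $\G$ has no planar points. In this case the kernel of $\Kc$ is finite-dimensional as well.
\end{theorem}

Equivalently, the Gaussian curvature must be everywhere nonnegative and the mean curvature everywhere positive.

Next we count the eigenvalues created by planar points. Near $p\in\G$ we always use \emph{adapted coordinates}: Cartesian coordinates $X=(x,z)\in\R^2\times\R$ centered at $p$ in which, locally,
\begin{equation}\label{graph}
\Om=\{z>f(x)\},\qquad f(0)=0,\quad\nabla f(0)=0 .
\end{equation}
We call a planar point \emph{nondegenerate} if $f=F+O(|x|^{2m+1})$, where $F$ is a homogeneous polynomial of degree $2m\ge4$ whose Hessian is positive definite for $x\ne0$. To a homogeneous polynomial $F$ of degree $2m$ we attach the differential operator
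\[
\Bc_F=2\sum_{j=1}^2\xi_j\,F(i\partial_\xi)\,\xi_j-2\,|\xi|\,F(i\partial_\xi)\,|\xi|\qquad\text{on }\R^2\setminus\{0\}.
\]
In polar coordinates $(r,\theta)$ it defines ordinary differential operators $\Mc_F(\tau)$, $\tau\in\R$, on the circle:
\[
\Bc_F\big(r^{m-2+i\tau}\phi(\theta)\big)=r^{-m+i\tau}\,\Mc_F(\tau)\phi .
\]
In the nondegenerate case $\Mc_F(\tau)$ is elliptic, self-adjoint and bounded below. Let $\ind\Mc_F(\tau)$ be the number of its negative eigenvalues, and put
\begin{equation}\label{cp}
c(p)=\frac1{2\pi(2m-1)}\int_\R\ind\Mc_F(\tau)\,d\tau .
\end{equation}

\begin{theorem}\label{T2}
Let $\G$ be smooth and convex. Suppose that its Gaussian curvature is positive outside a finite nonempty set $\{p_l\}$ of nondegenerate planar points. Then $0<c(p_l)<\infty$ and
\[
n_-(\lambda)\sim\Big(\sum_lc(p_l)\Big)\log\frac1\lambda,\qquad\lambda\to+0 .
\]
If $F=a|x|^4$ at $p$, with any $a>0$, then $c(p)=\sqrt2/(6\pi)$.
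\end{theorem}

Logarithmic laws of this kind are known for the three-body Efimov effect \cite{So} and for supercritical inverse square potentials \cite{KS}. As in those problems, the cause is a scale invariant model operator which fails to be positive.

As an illustration, take the strictly convex bodies with analytic boundaries
\[
\Om_1=\{x_1^2+x_2^2+z^4<1\},\qquad \Om_2=\{(x_1^2+x_2^2)^2+z^2<1\}.
\]
The Gaussian curvature of $\partial\Om_1$ vanishes along the whole equator, and yet $N_-<\infty$. The Gaussian curvature of $\partial\Om_2$ vanishes only at the two poles. These are planar, so $N_-=\infty$, and Theorem \ref{T2} gives
\[
\lim_{j\to\infty}|\lambda_j^-|^{1/j}=e^{-3\pi/\sqrt2}.
\]

Our last result concerns finite smoothness. In \cite[Section 5.4]{MR} the expectation is expressed that the results of that paper extend to $C^{1,1}$ surfaces. We show that the infiniteness statement needs much less regularity than that, while the finiteness statement does not extend to $C^{1,1}$.

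\begin{theorem}\label{T3}
{\rm(a)} If a bounded domain with $C^1$ boundary is not convex, then $N_-(\G)=\infty$.

{\rm(b)} For all large $A>0$, the uniformly convex $C^{1,1}$ domain
\[
\{x_1^2+x_2^2+z^2+A(x_1)_+^2<1\}
\]
has $N_-(\G)=\infty$.
\end{theorem}

Section \ref{S2} recalls the variational description of the spectrum and studies a model form on the plane. In Section \ref{S3} we reduce the NP form to a degenerate elliptic differential operator of second order plus a bounded term. The two implications of Theorem \ref{T1} are proved in Sections \ref{S4} and \ref{S5}, and Theorem \ref{T2} in Section \ref{S6}. Section \ref{S7} contains the proof of Theorem \ref{T3} and some comments.

\section{Preliminaries on energy forms}\label{S2}

The index $\ind q$ of a Hermitian form $q$ is the supremum of the dimensions of the subspaces on which $q$ is negative definite. We write $\|\cdot\|_s$ for the norm of $H^s$, $\|\cdot\|=\|\cdot\|_0$, $D=-i\nabla_x$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The Fourier transform is unitary, and $\omega^\perp$ is the rotation of $\omega\in\R^2$ by $\pi/2$.

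Let $\G$ be of class $C^1$ and $g\in H^{1/2}(\G)$. Denote by $E_-(g)$ the least Dirichlet integral of an extension of $g$ to $\Om$. Denote by $E_+(g)$ the same quantity for extensions to $\R^3\setminus\overline\Om$ which vanish at infinity. Then $E_\pm(g)=(\Lambda_\pm g,g)$, where $\Lambda_\pm$ are the Dirichlet-to-Neumann maps. If $\Sc$ is the single layer operator with kernel $(4\pi|X-Y|)^{-1}$, the jump relations and Plemelj's identity give $\Lambda_\pm=\Sc^{-1}(\frac12\pm\Kc)$. Put
\[
E=E_++E_-,\qquad Q=E_+-E_- .
\]
Then $E(g)\asymp\|g\|_{1/2}^2$, and $\Kc$ is self-adjoint with respect to $E$, with quadratic form $Q/2$; see \cite{KPS}.

The operator $\Kc^*$ is compact in $L^2(\G)$ by \cite{FJR}. By the Krein--Lax theorem on symmetrizable operators \cite{Lax}, it is also compact in $H^{-1/2}(\G)$, with the same nonzero eigenvalues and the same corresponding eigenfunctions. Hence
\begin{equation}\label{minmax}
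n_-(\lambda)=\ind(Q+2\lambda E),\qquad N_-(\G)=\ind Q .
\end{equation}
If $N_-(\G)<\infty$, the spectral theorem gives finitely many eigenfunctions $\phi_j\in L^2(\G)$ of $\Kc^*$ such that
\begin{equation}\label{finrank}
Q(g)\ge-\sum_j|(g,\phi_j)|^2 .
\end{equation}

Let $\Gc$ be the space of functions $G$ on $\R^2$ with $\hat G\in C_c^\infty(\R^2\setminus\{0\})$. For a real tempered distribution $F$ define
\[
B_F(G)=2\langle F,\Theta_G\rangle,\qquad\Theta_G=|\nabla G|^2-\big||D|G\big|^2,\qquad G\in\Gc .
\]
The definition also makes sense for Schwartz functions whose Fourier transform vanishes near $0$. The form $B_F$ is the Hadamard variation of $Q$ when a plane is bent into the graph of $F$. It is familiar from the expansion of the Dirichlet-to-Neumann map in water wave theory \cite{CS}.

If $F$ is a homogeneous polynomial of degree $2m$, then $B_F(G)=(\Bc_F\hat G,\hat G)$. With $r=e^t$ this reads
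\begin{equation}\label{mellin}
B_F(G)=\mf(w):=(\Mc_F(D_t)w,w)_{L^2(\R\times S^1)},\qquad\hat G=r^{m-2}w(t,\theta).
\end{equation}

\begin{proposition}\label{model}
{\rm(a)} If $F\not\equiv0$ is a nonnegative homogeneous polynomial of degree $2m\ge4$, then $\ind B_F=\infty$.

{\rm(b)} If $B_F\ge0$ on $\Gc$, then $F$ is a convex function.

{\rm(c)} For $F=(x_1)_+^2$ the form $B_F$ takes negative values on $\Gc$.
\end{proposition}

\begin{proof}
(a) Let first $F=|x|^{2m}$, so that $F(i\partial_\xi)=(-\Delta)^m$. Put
\[
\mathcal J=\{m-1,m-3,\dots,1-m\},\qquad P_m(n,\tau)=\prod_{j\in\mathcal J}\big((n-j)^2+\tau^2\big).
\]
Since $\mathcal J=-\mathcal J$, we have
\[
(-\Delta)^m(r^{m-1+i\tau}e^{in\theta})=P_m(n,\tau)\,r^{-m-1+i\tau}e^{in\theta}.
\]
Also $2\sum_j\xi_j(-\Delta)^m\xi_j=\sum_\pm re^{\mp i\theta}(-\Delta)^m re^{\pm i\theta}$. Therefore $e^{in\theta}$ is an eigenfunction of $\Mc_F(\tau)$, with eigenvalue
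\begin{equation}\label{bm}
b_m(n,\tau)=P_m(n+1,\tau)+P_m(n-1,\tau)-2P_m(n,\tau).
\end{equation}
Take $n=m-2$. Since $m\ge2$, both $n+1$ and $n-1$ belong to $\mathcal J$, while $n$ does not. Hence $b_m(n,0)<0$. It follows that $\mf(w)<0$ for $w=e^{in\theta}\phi(\ve t)$, where $0\ne\phi\in C_c^\infty(\R)$ and $\ve$ is small. The translates of $w$ in $t$ with disjoint supports span an infinite-dimensional negative subspace.

For $G$ in this subspace $\hat G$ has a single angular mode, so $\Theta_G$ is radial. For a general $F$ we thus have $B_F(G)=\bar F\,B_{|x|^{2m}}(G)$, where $\bar F>0$ is the mean of $F$ on the unit circle.

(b) We have
\[
\Theta_G(x)=\frac1{(2\pi)^2}\iint e^{i(\xi-\eta)\cdot x}\,(\xi\cdot\eta-|\xi||\eta|)\,\hat G(\xi)\overline{\hat G(\eta)}\,d\xi\,d\eta .
\]
Let $|\omega|=1$, and shift both $\xi$ and $\eta$ by $s\omega$. As $s\to\infty$, the function
\[
\xi\cdot\eta-|\xi||\eta|=-\frac{(\xi\wedge\eta)^2}{|\xi||\eta|+\xi\cdot\eta}
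\]
then tends to $-\frac12((\xi-\eta)\cdot\omega^\perp)^2$ in $C^\infty_{\rm loc}$. So for every $G$ with $\hat G\in C_c^\infty(\R^2)$,
\[
0\le B_F(e^{is\omega\cdot x}G)\to\langle\partial_{\omega^\perp}^2F,|G|^2\rangle .
\]
Such $G$ are dense in the Schwartz space. Hence the distributional Hessian of $F$ is nonnegative.

(c) Take $0\ne a\in C_c^\infty(0,\infty)$ with $a\ge0$. Let $\psi$ be the Schwartz function on $\R$ with $\psi'(s)=\int a(\sigma)e^{is\sigma}d\sigma$. Then
\[
\int_0^\infty s^2\psi'(s)^2\,ds=-2i\iint\frac{a(\sigma)a(\sigma')}{(\sigma+\sigma')^3}\,d\sigma\,d\sigma'\ne0 .
\]
Multiply $\psi$ by a constant so that this integral becomes negative, and put $u=\operatorname{Re}\psi$. Then $|u'|^2-||D|u|^2=\operatorname{Re}(\psi'^2)$. Let $G_\ve=\ve^{1/2}u(x_1)\phi(\ve x_2)$, where $\hat\phi\in C_c^\infty(\R)$ and $\|\phi\|=1$. Plancherel's theorem in $x_2$ shows that $B_F(G_\ve)\to2\int_0^\infty s^2\psi'^2ds<0$ as $\ve\to0$.
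\end{proof}

For $m=2$, formula \eqref{bm} becomes
\begin{equation}\label{b2}
b_2(n,\tau)=12n^2+4\tau^2-2 .
\end{equation}

\section{Dirichlet-to-Neumann maps as pseudodifferential operators}\label{S3}

In this section $\G$ is smooth. In the coordinates \eqref{graph} put $J=(1+|\nabla f|^2)^{1/2}$, so that $dS=J\,dx$. In the variables $x$ and $s=z-f(x)$, the Laplacian equals
\[
J^2\partial_s^2-(2\nabla f\cdot\nabla_x+\Delta f)\partial_s+\Delta_x .
\]
The standard factorization of this operator (see \cite[Chapter III]{Tr} and \cite{AM}) shows that $J\Lambda_+$ is a classical pseudodifferential operator with full symbol $\gamma[f]=J^2a-i\nabla f\cdot\xi$. Here $a\sim a_1+a_0+\cdots$ is the formal solution of
\begin{equation}\label{riccati}
J^2\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha a\,D_x^\alpha a-2\nabla f\cdot(i\xi+\nabla_x)a-(\Delta f)\,a=|\xi|^2,\qquad\operatorname{Re}a_1>0 .
\end{equation}
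By reflection in $z$, the full symbol of $J\Lambda_-$ is $\gamma[-f]$. Both symbols have the leading term $(J^2|\xi|^2-(\nabla f\cdot\xi)^2)^{1/2}$. We need three consequences of \eqref{riccati}.

\smallskip\noindent\emph{Structure.} Call a symbol depending on $f$ \emph{natural of degree $\nu$} if its term of homogeneity $\nu-j$ is a finite sum of monomials
\begin{equation}\label{mono}
c(\nabla f,\xi)\,\partial^{\alpha_1}f\cdots\partial^{\alpha_d}f,\qquad|\alpha_i|\ge2,\quad\sum_i(|\alpha_i|-1)=j,
\end{equation}
with universal coefficients $c$ that are smooth for $\xi\ne0$. Solving \eqref{riccati} recursively shows that $\gamma[f]$ is natural of degree $1$. Compositions of natural symbols are natural, and the degrees add.

\smallskip\noindent\emph{Linear part.} The derivative of a natural symbol with respect to $f$ at $f=0$ has the form $\sum c_\alpha(\xi)\partial^\alpha f$. We encode it by the formal series $\sum c_\alpha(\xi)(i\zeta)^\alpha$, and we put $\eta=\xi+\zeta$. At $f=0$ we have $a=|\xi|$, and the linearization of \eqref{riccati} is
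\[
(|\xi|+|\eta|)\,\dot a+|\xi|\,(|\eta|^2-|\xi|^2)=0 .
\]
Therefore
\begin{equation}\label{lin}
\dot\gamma=\dot a+\zeta\cdot\xi=\xi\cdot\eta-|\xi||\eta| .
\end{equation}
This is the symbol of $\sum_jD_jfD_j-|D|f|D|$.

\smallskip\noindent\emph{Cylinders.} Let $f=f(x_1)$. No derivatives in $\xi_2$ then occur in \eqref{riccati}, so the equation can be restricted to $\xi_2=0$. Substitution shows that its solution there is $a=|\xi_1|/(1-if'\sgn\xi_1)$. Hence, to all orders,
\begin{equation}\label{cyl}
\gamma[f]=\gamma[-f]=|\xi_1|\qquad\text{for }\xi_2=0 .
\end{equation}

\smallskip
Let $\mathbf T$ be the symmetric tensor on $\G$ obtained from the second fundamental form by interchanging its two eigenvalues. Let $L=-\operatorname{div}(\mathbf T\nabla)$; this is the operator of Cheng and Yau \cite{CY}. In our coordinates
\[
L=-J^{-1}\sum_{i,j}\partial_i\,J^{-2}(\operatorname{cof}\nabla^2f)_{ij}\,\partial_j .
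\]
If $\G$ is convex, then $\mathbf T\ge0$ and $L\ge0$. Finally put $\Lambda=\frac12(\Lambda_++\Lambda_-)=(2\Sc)^{-1}$. This is an invertible self-adjoint elliptic operator of order $1$.

\begin{proposition}\label{LV}
We have
\begin{equation}\label{PLV}
\Lambda(\Lambda_+-\Lambda_-)\Lambda=L+V,
\end{equation}
where $V$ is a classical pseudodifferential operator of order $0$. Let $v$ be its principal symbol. If $\G$ is convex and $p$ lies on a straight segment contained in $\G$, then $v(p,\omega)=0$ for the unit covectors $\omega$ orthogonal to the segment.
\end{proposition}

\begin{proof}
We use homogeneity, parity and a test case, as is customary in computations of heat invariants (cf.\ \cite{PS}). Define $V$ by \eqref{PLV}. Its symbol is natural of degree $3$ and odd under $f\mapsto-f$.

Let $\vartheta$ be the angle between $\xi$ and $\eta$. By \eqref{lin}, the linear part of the left side of \eqref{PLV} is $-2|\xi|^2|\eta|^2(1-\cos\vartheta)$. The linear part of $L$ is $-(\xi\wedge\zeta)^2=-|\xi|^2|\eta|^2\sin^2\vartheta$. So the linear part of $V$ is
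\begin{equation}\label{Vlin}
-|\xi|^2|\eta|^2(1-\cos\vartheta)^2=-\tfrac14(\zeta\cdot\omega^\perp)^4+O(|\zeta|^5),\qquad\omega=\xi/|\xi| .
\end{equation}

Now evaluate the symbol of $V$ at $x=0$, where $\nabla f=0$. By oddness, only the monomials \eqref{mono} with $d$ odd remain. For $j\le2$ this forces $d=1$, and these terms vanish by \eqref{Vlin}. The center $p$ of the coordinates is arbitrary, so the principal symbols of $V$ of orders $3$, $2$ and $1$ vanish in turn. For $j=3$ we have $d=1$ or $d=3$, and thus
\[
v(p,\omega)=-\tfrac14\,\partial_{\omega^\perp}^4f(0)+C_3(\nabla^2f(0),\omega),
\]
where $C_3$ is a universal cubic polynomial in the Hessian.

Take $f=\kappa x_1^2/2$. The composition formula then involves no derivatives in $\xi_2$. By \eqref{cyl}, the full symbol of the left side of \eqref{PLV} vanishes for $\xi_2=0$. So does the symbol of $L=-\kappa J^{-3}\partial_2^2$. Hence $C_3(\operatorname{diag}(\kappa,0),(\pm1,0))=0$.

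Finally, let $\G$ be convex and contain a segment through $p$, and direct the $x_2$-axis along it. All derivatives $\partial_2^jf(0)$ vanish. Since $\nabla^2f(0)\ge0$, it follows that $\nabla^2f(0)=\operatorname{diag}(\kappa,0)$. Both terms of $v(p,(\pm1,0))$ are therefore zero.
\end{proof}

\section{Convex surfaces without planar points}\label{S4}

\begin{theorem}\label{coercive}
Let $\G$ be smooth and convex, without planar points. Then there are $c,C>0$ such that
\begin{equation}\label{coer}
Q(g)\ge c\|g\|_{-1}^2-C\|g\|_{-2}^2,\qquad g\in C^\infty(\G).
\end{equation}
\end{theorem}

\begin{proof}
Put $g=\Lambda w$, so that $Q(g)=((L+V)w,w)$. If \eqref{coer} fails, there are smooth functions $w_n$ with
\begin{equation}\label{contra}
\|w_n\|=1,\qquad(Lw_n,w_n)+(Vw_n,w_n)+n\|w_n\|_{-1}^2\le1/n .
\end{equation}
Since $L\ge0$ and $V$ is bounded, $(Lw_n,w_n)$ is bounded and $w_n\to0$ weakly in $L^2$.

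Let $Z=\{\kappa_2=0\}$. Outside this compact set $\mathbf T$ is positive definite. By Rellich's theorem,
\begin{equation}\label{offZ}
w_n\to0\quad\text{in }L^2_{\rm loc}(\G\setminus Z).
\end{equation}
There are no planar points, so $\min\kappa_1>0$ and $Z$ lies in the open set $\mathcal U=\{\kappa_1>\kappa_2\}$. On $\mathcal U$ the unit principal direction $e$ belonging to $\kappa_2$ is smooth, up to a choice of sign, and
\begin{equation}\label{de}
\int_{\mathcal U}|\partial_ew|^2\,dS\le C(Lw,w).
\end{equation}

We shall use the following fact: \emph{an integral arc of $e$ contained in $Z$ is a straight segment.} Indeed, the normal is constant along such an arc. So the arc lies in the intersection of $\overline\Om$ with one supporting plane. This intersection is a convex subset of $\G$. It has no interior points relative to the plane, because such points would be planar. Hence it is a segment.

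\smallskip\noindent\emph{Step 1: $\liminf(Lw_n,w_n)>0$.} Suppose that $(Lw_n,w_n)\to0$ along a subsequence, and let $p\in Z$. The surface contains no half-line, so the integral curve of $e$ starting from $p$ leaves $Z$. Thus there is $s_0>0$ such that the curve stays in $\mathcal U$ for $0\le s\le s_0$ and ends outside $Z$. Orient $e$ along this arc and let $\varphi_s$ be its flow. For a small neighborhood $W$ of $p$, the closure of $\varphi_{s_0}(W)$ does not meet $Z$. Integration along the flow lines and \eqref{de} give
\[
\|w_n\|_{L^2(W)}^2\le C\|w_n\|^2_{L^2(\varphi_{s_0}(W))}+C(Lw_n,w_n)\to0 .
\]
By compactness of $Z$ and \eqref{offZ} we get $\|w_n\|\to0$ along the subsequence, which is false.

\smallskip\noindent\emph{Step 2: $(Vw_n,w_n)\to0$ along a subsequence.} Pass to a subsequence which has a microlocal defect measure \cite{Ge}. This is a measure $\mu\ge0$ on $S^*\G$ such that $(Rw_n,w_n)\to\int\sigma_0(R)\,d\mu$ for every classical operator $R$ of order zero. By \eqref{de}, $\partial_ew_n\to0$ in $H^{-1}_{\rm loc}(\mathcal U)$. Together with \eqref{offZ}, this shows that $\mu$ is supported in
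\[
\{(p,\omega):p\in Z,\ \omega\perp e(p)\}.
\]
Let $(p,\omega)$ be a point of this set with $v(p,\omega)\ne0$. We claim that $w_n\to0$ in $L^2$ near $p$. This will show that $v=0$ on the support of $\mu$ and complete Step 2.

A straight segment in $\G$ lies in $Z$ and has direction $e$. By Proposition \ref{LV} and the continuity of $v$, no such segment meets a small neighborhood of $p$. Inside this neighborhood take a closed coordinate square $\Pi=\{|y_1|,|y_2|\le a\}$ centered at $p$, with $e=\partial/\partial y_2$. By the fact proved above, $Z\cap\Pi$ contains no vertical interval.

Cut $\Pi$ into horizontal strips of height $\ve$. In each strip, every vertical segment contains a point outside the closed set $Z$. By compactness we can cut the strip into finitely many rectangles $I\times I'$, $|I'|=\ve$, each of which contains a closed rectangle $I\times I''$ of positive height disjoint from $Z$. The one-dimensional Poincar\'e inequality gives
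\[
\int_{I\times I'}|w|^2dy\le2\ve^2\int_{I\times I'}|\partial_{y_2}w|^2dy+\frac{2\ve}{|I''|}\int_{I\times I''}|w|^2dy .
\]
Summing, and using \eqref{offZ} and \eqref{de}, we obtain $\limsup\|w_n\|^2_{L^2(\Pi)}\le C\ve^2$, with $C$ independent of $\ve$. This proves the claim.

\smallskip
Steps 1 and 2 together contradict \eqref{contra}.
\end{proof}

The operator $\Lambda_+-\Lambda_-=2\Sc^{-1}\Kc$ has order zero, so \eqref{coer} extends to $g\in L^2(\G)$. The embedding $H^{-1}\subset H^{-2}$ is compact. Hence $Q$ is positive definite on a subspace of finite codimension. This proves the ``if'' part of Theorem \ref{T1} and the statement about the kernel.

\section{Local considerations at a planar point}\label{S5}

\subsection{Blow-up of the energy form}
For later use, we assume here only that $\G\in C^1$. Fix adapted coordinates, extend $f$ to a compactly supported $C^1$ function on $\R^2$, and put $f_h(x)=h^{-1}f(hx)$. We say that $F$ is a \emph{blow-up of $\G$ with amplitudes $\beta_h$} if the following holds along a sequence $h\to0$, for some $N$:
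\[
\beta_h\ge h^N,\qquad\int|f_h|\langle x\rangle^{-N}dx=O(\beta_h),\qquad f_h/\beta_h\to F\ \text{ as tempered distributions}.
\]

Fix a smooth function $\chi_0(z)$ equal to $1$ for $z\ge-1$ and to $0$ for $z\le-2$. For $G\in\Gc$ put
\[
U_-(x,z)=\chi_0(z)\,e^{-z|D|}G(x),\qquad U_+(x,z)=U_-(x,-z).
\]
These are Schwartz functions on $\R^3$. Our test functions on $\G$ are
\[
g_h(X)=h^{-1/2}U_-(X/h).
\]

\begin{proposition}\label{blow}
If $F$ is a blow-up of $\G$ with amplitudes $\beta_h$, then
\[
\limsup_{h\to0}\beta_h^{-1}Q(g_h)\le B_F(G),
\]
uniformly for $G$ in bounded subsets of finite-dimensional subspaces of $\Gc$. In particular, $N_-(\G)\ge\ind B_F$.
\end{proposition}

\begin{proof}
By scaling, $E_\pm(g_h)$ are the energies of the trace of $U_-$ for the dilated domain $\Om/h$. In a ball of radius $c/h$ this domain coincides with $\{z>f_h\}$. All functions below decay rapidly, so the complement of this ball contributes $O(h^\infty)=o(\beta_h)$.

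We have $|f_h|\le C|x|$ and $|\nabla f_h|\le C$, and $f_h\to0$ in $C^1_{\rm loc}$. Therefore, for large $M$,
\begin{equation}\label{small}
\int|f_h|\,(|f_h|+|\nabla f_h|)\,\langle x\rangle^{-M}dx=o(\beta_h).
\end{equation}

\emph{Interior energy.} Apply Hardy's inequality to the difference between $U_-$ and the harmonic extension of its trace. This gives
\[
0\le\int_{\Om/h}|\nabla U_-|^2-E_-(g_h)\le4\int_{\Om/h}|X|^2|\Delta U_-|^2 .
\]
Since $\Delta U_-=0$ for $z\ge-1$, only those $x$ with $f_h(x)<-1$ contribute in the ball. By \eqref{small},
\[
E_-(g_h)=\int_{z>f_h}|\nabla U_-|^2+o(\beta_h).
\]

\emph{Exterior energy.} The function $\Phi=(U_--U_+)/z$ is a Schwartz function, and $\Phi(x,0)=-2|D|G$. For a fixed $A\ge1$ put
\[
W(x,z)=\Phi(x,f_h(x))\,\sgn f_h(x)\,\big(|f_h(x)|-A^{-1}|z-f_h(x)|\big)_+ .
\]
This Lipschitz function equals $U_--U_+$ on the graph of $f_h$. It vanishes unless $|z-f_h|<A|f_h|$, and
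\[
|\nabla W|\le C_M\langle x\rangle^{-M}(A^{-1}+|f_h|+|\nabla f_h|).
\]
Thus $\int|\nabla W|^2\le CA^{-1}\beta_h+o(\beta_h)$, with $C$ independent of $A$. We use the competitor $U_++W$, glued to $U_-$ by a cutoff at distance of order $1/h$. This yields
\[
E_+(g_h)\le\int_{z<f_h}\Big(|\nabla U_+|^2+2\operatorname{Re}\nabla U_+\cdot\nabla\overline W\Big)+CA^{-1}\beta_h+o(\beta_h).
\]
Apply Green's formula to the cross term. The volume term involves only those $x$ with $f_h(x)>1$, so it is $o(\beta_h)$. By \eqref{small}, the boundary term is
\[
2\operatorname{Re}\int\big[(\partial_zU_+-\nabla f_h\cdot\nabla_xU_+)\overline\Phi\,\big]_{z=f_h}f_h\,dx=-4\int f_h\big||D|G\big|^2dx+o(\beta_h).
\]
Finally, by reflection and \eqref{small},
\begin{align*}
\int_{z<f_h}|\nabla U_+|^2-\int_{z>f_h}|\nabla U_-|^2&=\int dx\int_{-f_h}^{f_h}|\nabla U_+|^2dz\\
&=2\int f_h\Big(|\nabla G|^2+\big||D|G\big|^2\Big)dx+o(\beta_h).
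\end{align*}
Altogether, $Q(g_h)\le2\int f_h\Theta_G\,dx+CA^{-1}\beta_h+o(\beta_h)$. Divide by $\beta_h$, let $h\to0$, and then let $A\to\infty$. All the estimates are uniform in the stated sense. The last assertion follows because $g_h$ depends linearly on $G$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}
If $\Om$ is not convex, then $N_-(\G)=\infty$ by \cite{MR}; this is also contained in Theorem \ref{T3}(a). So let $\Om$ be convex and let $p$ be a planar point. In adapted coordinates $\Om\subset\{z>0\}$, $f\ge0$ and $\nabla^2f(0)=0$.

\smallskip\noindent\emph{Contact of finite order.} Suppose that the Taylor series of $f$ at $0$ is not zero. Its leading term $F$ is nonnegative, and hence has even degree $2m\ge4$. It is a blow-up of $\G$ with $\beta_h=h^{2m-1}$. Propositions \ref{blow} and \ref{model}(a) give $N_-(\G)=\infty$.

\smallskip\noindent\emph{Contact of infinite order.} Here we adapt the comparison with a half-space that was used for flat faces in \cite{GHS}. We apply it to multipoles, for which the gain in energy survives as the support shrinks to a point.

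Choose $\chi\in C_c^\infty(\R^3)$ with $0\le\chi\le1$ and $\chi=1$ for $|X|\le2$. For small $h$ the map
\[
\Psi_h(x,z)=\big(x,\,z-\chi(X/h)f(x)\big)
\]
is a diffeomorphism of $\R^3$ whose differential is $I+O(h^\infty)$. It therefore changes Dirichlet integrals by factors $1+O(h^\infty)$. The domain $\Om_h=\Psi_h(\Om)$ lies in $\{z>0\}$ and coincides with this half-space in the ball $|X|<3h/2$.

Fix $N$, and fix $\phi\in C_c^\infty(\{|x|<1\})$ with $\int\phi=1$. For a polynomial $q$ of degree at most $N$ put $G_h=q(D)[h^{-2}\phi(x/h)]$, and extend $G_h$ by zero to $\partial\Om_h$. Its energy in either half-space is
\[
e_h=(|D|G_h,G_h)\le Ch^{-2N-3}|q|^2 .
\]
The harmonic extension of $G_h$ to $\Om_h$, continued by zero, is a competitor in $\{z>0\}$. Thus $E_-^{\Om_h}(G_h)\ge e_h$.

Let $U_h$ be the Poisson integral of $G_h$ for $z<0$, and let $U_h=0$ for $z>0$. This is a competitor in the exterior of $\Om_h$, with energy $e_h$. Fix a closed ball $B$ centered on the plane $z=0$ and disjoint from $\overline\Om$. Replace $U_h$ in $B$ by the harmonic function with the same boundary values. The energy drops by an amount $\delta_h(q)\ge0$, which is a Hermitian form in $q$. So $E_+^{\Om_h}(G_h)\le e_h-\delta_h(q)$.

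As $h\to0$, the functions $U_h$ converge in $H^1(B)$ to
\[
U_0=q(D)\frac{\max(-z,0)}{2\pi|X|^3}.
\]
Hence $\delta_h$ converges to the corresponding form $\delta_0$. If $q\ne0$, then $U_0$ is not harmonic in $B$: it vanishes for $z>0$, while for $z<0$ it is a nonzero analytic function. Therefore $\delta_0$ is positive definite. Returning to $\G$, we get
\[
Q(G_h\circ\Psi_h)\le-\delta_h(q)+O(h^\infty)\,e_h=-\delta_0(q)+o(1)|q|^2 .
\]
For small $h$ this is negative definite on the polynomials of degree at most $N$. Since $N$ is arbitrary, $N_-(\G)=\infty$. Theorem \ref{T1} is proved. \qed

\section{The logarithmic law}\label{S6}

\subsection{Reduction to the model operator}
Fix a nondegenerate planar point, with leading polynomial $F$ of degree $2m$, and put $k=m-1\ge1$. For functions on $\R^2$ we use the norms
\[
\|g\|_{(k)}=\sum_{|\beta|\le k}\|x^\beta g\|_{|\beta|-k}.
\]
Let $\varrho(\xi)$ be a smooth real function equal to $0$ for $|\xi|\le2$ and to $1$ for $|\xi|\ge3$. Given $g$, define $w$ by $\varrho\hat g=r^{k-1}w(t,\theta)$. Then $w$ is supported in $t>0$, and $B_F(\varrho(D)g)=\mf(w)$ by \eqref{mellin}. Passing to polar coordinates gives
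\begin{equation}\label{norms}
\|\varrho(D)g\|_{(k)}\asymp\|w\|_k,\qquad\|\varrho(D)g\|_{1/2}^2\asymp\int e^{(2k+1)t}|w|^2\,dt\,d\theta .
\end{equation}
If $g$ is supported in the unit disk, then also
\begin{equation}\label{low}
\|g-\varrho(D)g\|_{(k)}\le C\|g\|_{-k-1}.
\end{equation}

\begin{lemma}\label{local}
For small $\delta$ and $g\in C_c^\infty(\{|x|<\delta\})$,
\[
|Q(g)-\mf(w)|\le C\delta\|g\|_{(k)}^2+C_\delta\|g\|_{-k-1}^2,
\]
where $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
In $L^2(dx)$ the form $Q$ is given by an operator with full symbol $\gamma[f]-\gamma[-f]$, which has order $0$. Consider its term of homogeneity $-j$, $0\le j\le2k$. A monomial \eqref{mono} with $d$ factors in this term vanishes at $x=0$ to order at least $d(2k+1)-j-1$. For $d=1$ this number is $2k-j$, and for $d\ge2$ it is larger. In the monomials with $d=1$, replacing $c(\nabla f,\xi)$ by $c(0,\xi)$ and $f$ by $F$ also causes errors that vanish to order greater than $2k-j$.

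By \eqref{lin}, what remains is the symbol of the form $B_F(\varrho(D)g)$, up to a smoothing term. So Taylor's formula gives
\[
Q(g)-\mf(w)=\sum_{|\beta|\le2k+1}(x^\beta R_\beta g,g),
\]
where $R_\beta$ has order $|\beta|-2k-1$ and does not depend on $\delta$.

Write $\beta=\beta'+\beta''$ with $|\beta'|\le k$ and $|\beta''|\le k+1$. Move $x^{\beta''}$ to the second argument, and commute $x^{\beta'}$ through $R_\beta$. Each commutator removes one factor $x_i$ and lowers the order by one. Hence
\[
|Q(g)-\mf(w)|\le C\|g\|_{(k)}\|g\|_{(k+1)} .
\]

Let $u$ be supported in $|x|<\delta$, and let $0\le j\le k$. On the support of $u$, the function $x_i$ agrees with a function in $C_c^\infty$ bounded by $2\delta$. Commuting this function with $\langle D\rangle^{-j}$ and interpolating, we get
\[
\|x_iu\|_{-j}\le3\delta\|u\|_{-j}+C_\delta\|u\|_{-k-1}.
\]
Consequently $\|g\|_{(k+1)}\le C\delta\|g\|_{(k)}+C_\delta\|g\|_{-k-1}$, and the lemma follows.
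\end{proof}

\subsection{Counting for the model operator}
By \eqref{lin}, $\Bc_F$ is a symmetric differential operator in $\xi$ of order $2k$. Its principal symbol is $\partial_{\omega^\perp}^2F(x)$, where $\omega=\xi/|\xi|$ and $x$ plays the role of the covariable. By nondegeneracy this symbol is positive for $x\ne0$. Thus $\Mc_F(D_t)$ is elliptic on the cylinder and invariant under translations in $t$. G\aa rding's inequality gives
\begin{equation}\label{garding}
\mf(w)\ge c_0\|w\|_k^2-C_0\|w\|^2,\qquad\|w\|_k^2=\big((1+D_t^2+D_\theta^2)^kw,w\big).
\end{equation}
In particular $\Mc_F(\tau)>0$ for large $|\tau|$. By the analytic Fredholm theorem, $\Mc_F(\tau)$ has a nontrivial kernel for only finitely many real $\tau$. Put
\[
\mathcal I=\frac1{2\pi}\int_\R\ind\Mc_F(\tau)\,d\tau,\qquad T=\frac{\log(1/\lambda)}{2k+1},\qquad\mf_\ve(w)=\mf(w)-\ve\|w\|_k^2 .
\]
Then $\mathcal I<\infty$ by \eqref{garding}, and $\mathcal I>0$ by Proposition \ref{model}(a). Note that $\mathcal IT=c(p)\log(1/\lambda)$.

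\begin{lemma}\label{count}
Let $\sigma>0$.

{\rm(a)} There is $\ve>0$ such that, for every $c>0$ and all sufficiently large $T$, the form
\[
\mf_\ve(w)+c\int e^{(2k+1)(t-T)}|w|^2\,dt\,d\theta
\]
has index at most $(\mathcal I+\sigma)T$ on the functions supported in $t>0$.

{\rm(b)} There are $R>0$ and a finite-dimensional space $Y\subset C_c^\infty((0,R)\times S^1)$ such that $\dim Y\ge(\mathcal I-\sigma)R$ and $\mf$ is negative definite on $Y$.
\end{lemma}

\begin{proof}
(a) Let $2\ve<c_0$, and define $T'=T+O(1)$ by $ce^{(2k+1)(T'-T)}=C_0$. Take a partition $\chi_1(t)^2+\chi_2(t)^2=1$, with $\chi_1$ supported in $t<T'+R$, $\chi_2$ supported in $t>T'$, and derivatives of size $O(1/R)$. The localization error is $O(1/R)\|w\|_k^2$. For $R=R(\ve)$ large, the form is therefore at least
\[
\mf_{2\ve}(\chi_1w)+\mf_{2\ve}(\chi_2w)+C_0\|\chi_2w\|^2\ge\mf_{2\ve}(\chi_1w),
\]
by \eqref{garding}. Expand $\chi_1w$ in a Fourier series in $t$ on $(0,T'+R)$. The index is then at most $\sum_{n\in\mathbb Z}\nu_\ve\big(2\pi n/(T'+R)\big)$, where $\nu_\ve(\tau)$ is the number of nonpositive eigenvalues of
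\[
\Mc_F(\tau)-2\ve(1+\tau^2+D_\theta^2)^k .
\]
The function $\nu_\ve$ is bounded, compactly supported and upper semicontinuous. So the sum is at most $T\big(\frac1{2\pi}\int\nu_\ve+o(1)\big)$. As $\ve\to0$, $\nu_\ve(\tau)$ decreases to $\ind\Mc_F(\tau)$ for all but finitely many $\tau$. This proves (a).

(b) Let $\nu^{N}(\tau)$ be the index of the form of $\Mc_F(\tau)$ on the trigonometric polynomials of degree at most $N$. It is lower semicontinuous and increases to $\ind\Mc_F(\tau)$. Fix $N$ so that $\frac1{2\pi}\int\nu^N>\mathcal I-\sigma/2$.

On functions that are $R$-periodic in $t$ and of degree at most $N$ in $\theta$, the form $\mf$, integrated over one period, has index $\sum_n\nu^N(2\pi n/R)$. This exceeds $(\mathcal I-\sigma/2)R$ for large $R$. Imposing $k(2N+1)$ linear conditions at $t=0$, we obtain a negative subspace of $H_0^k((0,R)\times S^1)$. Its dimension is at least $(\mathcal I-\sigma)R$ for large $R$. It remains to approximate a basis by smooth compactly supported functions.
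\end{proof}

\subsection{Delocalization: proof of Theorem \ref{T2}}
We attach the index $l$ to the objects belonging to $p_l$, $l\ge1$, and fix $\sigma>0$. In \eqref{minmax} it suffices to consider smooth functions.

\smallskip\noindent\emph{Upper bound.} Take a smooth partition $\sum_{l\ge0}\chi_l^2=1$ on $\G$. For $l\ge1$, let $\chi_l$ be supported in the coordinate disk of radius $\delta$ about $p_l$ and equal to $1$ near $p_l$. Put $g_l=\chi_lg$ and
\[
[g]^2=\|g_0\|^2+\sum_{l\ge1}\|g_l\|_{(k_l)}^2 .
\]
For fixed $\delta$, call a quantity \emph{negligible} if, for each $\ve'>0$, it is bounded in modulus by $\ve'[g]^2$ on a subspace of finite codimension. By Rellich's theorem, $\|g_0\|_{-1}^2$ and $\|g_l\|^2_{-k_l-1}$ are negligible, and so is $\|g\|_{-N}^2$ for large $N$. If $\psi\in C^\infty(\G)$ vanishes near all $p_l$, then $\|\psi g\|\le C[g]$. Hence $\|\psi g\|_{-1}^2$ is negligible too.

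We have
\[
Q(g)-\sum_{l\ge0}Q(g_l)=\frac12\sum_{l\ge0}\big([\chi_l,[\chi_l,\Lambda_+-\Lambda_-]]\,g,g\big).
\]
The operators on the right have order $-2$, and their full symbols vanish near the points $p_l$. So the right side is negligible.

By \eqref{PLV}, the principal symbol of $\Lambda_+-\Lambda_-$ is $\mathbf T(\omega,\omega)$, which is positive on the support of $\chi_0$. Hence $Q(g_0)\ge c_\delta\|g_0\|^2$, up to a negligible term. To the other terms $Q(g_l)$ we apply Lemma \ref{local}, together with \eqref{norms} and \eqref{low}. We also use $E(g)\ge c_\delta\sum_l\|g_l\|_{1/2}^2$. It follows that
\[
Q(g)+2\lambda E(g)\ge\sum_{l\ge1}\Big(\mf_l(w_l)-C\delta\|w_l\|_{k_l}^2+c_\delta\lambda\int e^{(2k_l+1)t}|w_l|^2\,dt\,d\theta\Big)
\]
on a subspace whose codimension is finite and independent of $\lambda$. Here $C$ does not depend on $\delta$. For small fixed $\delta$, Lemma \ref{count}(a) gives
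\[
n_-(\lambda)\le\sum_l(\mathcal I_l+\sigma)T_l+O(1).
\]

\smallskip\noindent\emph{Lower bound.} Consider one planar point, and take $R$ and $Y$ from Lemma \ref{count}(b). Let $t_0$ be large. Let $Y_\lambda$ be the sum of those translates of $Y$ by multiples of $R$ that are supported in $t_0<t<T-t_0$. Then $\dim Y_\lambda\ge(\mathcal I-\sigma)T-O(1)$. The translates have disjoint supports, so
\[
\mf(w)\le-c\|w\|^2,\qquad\|w\|_{k+1}\le C\|w\|\qquad(w\in Y_\lambda),
\]
with constants depending only on $Y$.

Put $\hat G=r^{k-1}w$. By the condition on the support of $w$,
\[
\big\||x|^{k+1}G\big\|+\|G\|_{-k-1}+\lambda^{1/2}\|G\|_{1/2}\le Ce^{-t_0}\|w\| .
\]
Let $g=\chi G$, where $\chi\in C_c^\infty(\{|x|<\delta\})$ equals $1$ near $0$. Then
\[
\|g-G\|_{(k)}+\|g\|_{-k-1}+\lambda^{1/2}\|g\|_{1/2}\le C_\delta e^{-t_0}\|w\| .
\]
By \eqref{norms}, the form $B_F(\varrho(D)\,\cdot\,)$ is bounded with respect to $\|\cdot\|_{(k)}$. Moreover $\varrho(D)G=G$. Thus Lemma \ref{local} yields
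\[
Q(g)+2\lambda E(g)\le\big(-c+C\delta+C_\delta e^{-t_0}\big)\|w\|^2 .
\]

Now add such functions $g_l$ for all the planar points. The kernels of $\Lambda_\pm$ are smooth off the diagonal. So the cross terms are bounded by
\[
C_\delta\|g_l\|_{-k_l-1}\|g_{l'}\|_{-k_{l'}-1}\le C_\delta' e^{-2t_0}\|w_l\|\,\|w_{l'}\| .
\]
Choose first $\delta$ small and then $t_0$ large. The form $Q+2\lambda E$ becomes negative definite in $(w_l)$, and hence
\[
n_-(\lambda)\ge\sum_l(\mathcal I_l-\sigma)T_l-O(1).
\]

Letting $\sigma\to0$ proves the asymptotic formula. Finally, let $F=a|x|^4$. By \eqref{b2}, $\ind\Mc_F(\tau)$ equals $1$ for $|\tau|<1/\sqrt2$ and $0$ otherwise. Then \eqref{cp} gives $c(p)=\sqrt2/(6\pi)$. \qed

\section{Applications and remarks}\label{S7}

\subsection{Finite smoothness: proof of Theorem \ref{T3}}

\begin{lemma}\label{pos}
Let $\G\in C^1$ and $N_-(\G)<\infty$. If $F$ is a blow-up of $\G$ with amplitudes $\beta_h\ge h$, then $B_F\ge0$ on $\Gc$.
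\end{lemma}

\begin{proof}
The functions $h^{-1/2}g_h$ are bounded in $L^2(\G)$ and concentrate at one point, so they tend to zero weakly. By \eqref{finrank}, $Q(g_h)\ge-o(h)$. Now apply Proposition \ref{blow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
At the point $(0,0,-1)$ the boundary has the blow-up $F=\frac12(|x|^2+A(x_1)_+^2)$, with $\beta_h=h$. By Proposition \ref{model}(c), $B_F$ takes negative values when $A$ is large. Lemma \ref{pos} gives $N_-(\G)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
By Lemma \ref{pos} and Proposition \ref{model}(b), it suffices to find a blow-up with $\beta_h\ge h$ which is not a convex function.

A closed, connected, locally convex set is convex (the Tietze--Nakajima theorem). So in some chart $\Om$ lies above the graph of a non-convex function $f_0$. Choose the $x_1$-axis along a segment on which $f_0$ exceeds its chord, and let $\ell$ be an affine function that agrees with $f_0$ at the endpoints. Take $\ve>0$ small, then a thin rectangle around the segment, and then $M$ large. The function $f_0-\ell+\ve x_1^2-Mx_2^2$ attains its maximum over the rectangle at an interior point.

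At the corresponding point, $\G$ is touched from inside $\Om$ by a smooth surface with a negative principal curvature. In suitable adapted coordinates, and with new constants $\ve,M>0$, we get
\[
f(x)\le q(x):=-\ve x_1^2+Mx_2^2\qquad\text{near }0 .
\]
Put $\mu(h)=\int_{|x|<1}|f_h|\,dx$. This function is bounded and continuous on $(0,\infty)$, and $\int_{|x|<R}|f_h|\,dx=R^3\mu(Rh)$.

\emph{Case 1: $\mu(h)/h$ is bounded.} Put $\beta_h=h$. Then $\int_{|x|<R}|f_h|/\beta_h\le CR^4$ for all $R>0$. Along a subsequence we obtain a blow-up $F$. It is a measure with $F\le q$ and $|F|(\{|x|<R\})\le CR^4$. If $F$ were a convex function, the second property would give $F(0)=0$. This is incompatible with $F(x_1,0)\le-\ve x_1^2$.

\emph{Case 2: $\mu(s)/s\to\infty$ along a sequence.} Let $\varpi(R)=\max(R,R^{-1/2})$. For each $s$ in the sequence, choose $h$ which maximizes $\mu(h)/\varpi(h/s)$. Then $\mu(h)/h\ge\mu(s)/s\to\infty$, so $h\to0$. Since $\varpi$ is submultiplicative, $\mu(Rh)\le\varpi(R)\mu(h)$ for all $R>0$.

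With $\beta_h=\mu(h)$, a subsequence gives a blow-up $F$ such that
\[
|F|(\{|x|<R\})\le R^3\varpi(R).
\]
On compact sets we have $f_h/\beta_h\le(h/\beta_h)q\to0$, while $\int_{|x|<1}|f_h|/\beta_h=1$. Hence $F\le0$ and $F\ne0$. If $F$ were a convex function, the bound $R^{5/2}$ for small $R$ would give $F(0)=0$. A nonpositive convex function with $F(0)=0$ vanishes identically, so we again have a contradiction.
\end{proof}

\subsection{Plasmonic resonances}
Consider a body of permittivity $\epsilon$ in a medium of permittivity $1$. It has a quasistatic resonance when $\epsilon\Lambda_-+\Lambda_+$ has a nontrivial kernel. This happens exactly when $\epsilon=-(1+2\lambda)/(1-2\lambda)$ for an NP eigenvalue $\lambda\ne\frac12$. Negative eigenvalues correspond to $-1<\epsilon<0$. By Theorem \ref{T1}, the resonances of a smooth body accumulate at $-1$ from above precisely when the body is not convex or has a planar point.

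\subsection{Remarks}
For every smooth convex surface, \eqref{PLV} gives $Q(g)\ge-C\|g\|_{-1}^2$. By \eqref{minmax} and Weyl's law for the Laplacian on $\G$, this implies $n_-(\lambda)=O(\lambda^{-2/3})$. For non-convex surfaces $n_-(\lambda)\asymp\lambda^{-2}$ by \cite{MR}. So the growth exponents strictly between $2/3$ and $2$ do not occur for smooth domains.

Two questions raised in \cite{GHS} are not answered here. One is the asymptotics of the negative eigenvalues in the presence of a flat face, a case which Theorem \ref{T2} does not cover. The other is to decide which convex bodies have no negative eigenvalues at all. For smooth bodies, Theorem \ref{T1} shows that positive mean curvature is necessary for this, and the oblate spheroids of \cite{Ah} show that it is not sufficient.

\end{document}
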